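\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\Ko}{\mathcal K^n_o}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\vbar}{\overline V}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{The $L_p$ Brunn--Minkowski inequality\\ beyond the logarithmic endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every convex body, the infinitesimal logarithmic Brunn--Minkowski inequality is shown to improve by an absolute constant along all deformations that fix the covariance matrix. This gives an absolute constant $p_0>0$ such that the $L_p$ Brunn--Minkowski and Minkowski inequalities hold for $-p_0<p<0$, in every dimension, for bodies invariant under a common irreducible group. Equality holds only for dilates, and both inequalities fail for every reducible group. In the same range the invariant $L_p$ Minkowski problem has exactly one solution. Without any symmetry assumption, a second spectral gap is obtained for the Hilbert--Brunn--Minkowski operator.
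\end{abstract}

\section{Introduction}

Let $\Ko$ be the set of compact convex sets in $\R^n$ with the origin in their interior. For $K\in\Ko$, denote the volume by $|K|$ and the support function by $h_K$. A positive continuous function $h$ on $\Sn$ determines the Wulff body
\[
 W[h]=\{x\in\R^n:\ x\cdot u\le h(u)\text{ for all }u\in\Sn\},
\]
and for $p\ne0$ and $0\le t\le1$ the $L_p$ combination of $K,L\in\Ko$ is
\[
 C_{p,t}(K,L)=W\big[((1-t)h_K^p+th_L^p)^{1/p}\big].
\]

Liu, Sun and Xiong \cite{LSX} proved the $L_p$ Brunn--Minkowski inequality for all $p\ge0$ and all centered bodies, that is, bodies with centroid at the origin. Two boxes with different side ratios violate it for each $p<0$. Such boxes are linear images of one another, and the purpose of this paper is to show that a change of covariance is the only obstruction to passing below $p=0$.

Let $\kappa\ge1$ be the absolute constant in the Kannan--Lov\'asz--Simonovits inequality \eqref{eq:kls}, and set
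\[
 p_0=\frac1{1200\,\kappa^3}.
\]
A group $G\subset \mathrm O(n)$ is \emph{irreducible} if it leaves no subspace other than $\{0\}$ and $\R^n$ invariant. For $n\ge2$, a body invariant under such a group is centered, but need not be origin-symmetric.

\begin{theorem}\label{thm:bm}
Let $n\ge2$, let $G$ be a closed irreducible subgroup of $\mathrm O(n)$, and let $-p_0<p<0$. If $K,L\in\Ko$ are $G$-invariant and $0<t<1$, then
\begin{equation}\label{eq:bm}
 |C_{p,t}(K,L)|\ge\big((1-t)|K|^{p/n}+t|L|^{p/n}\big)^{n/p},
\end{equation}
and equality holds exactly when $L=cK$ for some $c>0$. If $G$ is reducible, then for every $p<0$ the inequality fails for some origin-symmetric $G$-invariant pair and some $t$.
\end{theorem}

The theorem applies, for example, to any two unit balls of symmetric norms, of unitarily invariant matrix norms, or to any two bodies with the symmetries of a regular simplex. The range of $p$ depends on neither the group nor the dimension. Since $C_{p,1/2}(K,L)\subset2^{-1/p}(K\cap L)$, it gives
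\[
 |K\cap L|\ge\big(|K|^{p/n}+|L|^{p/n}\big)^{n/p}.
\]
For invariant bodies, \eqref{eq:bm} therefore contains both the logarithmic inequality and the intersection estimate behind V.~Milman's reverse Brunn--Minkowski inequality \cite{VM}.

Write $S_K$ for the surface area measure, $dV_K=\frac1nh_K\,dS_K$ for the cone-volume measure, and $\vbar_K=V_K/|K|$. Following \cite{Lutwak}, put
\[
 dS_p(K,\cdot)=h_K^{1-p}\,dS_K,\qquad V_p(K,L)=\frac1n\int_{\Sn}h_L^p\,dS_p(K,\cdot).
\]

\begin{theorem}\label{thm:m}
For $n$, $G$, $p$, $K$ and $L$ as in the first part of Theorem~\ref{thm:bm},
\begin{equation}\label{eq:m}
 V_p(K,L)\le|K|^{1-p/n}|L|^{p/n},
\end{equation}
and equality holds exactly when $L=cK$ for some $c>0$.
\end{theorem}

This settles the invariant $L_p$ Minkowski problem in the same range, for arbitrary measures.

\begin{theorem}\label{thm:problem}
Let $n\ge2$, let $G$ be a closed irreducible subgroup of $\mathrm O(n)$, and let $-p_0<p<0$. Every nonzero finite $G$-invariant Borel measure on $\Sn$ equals $S_p(K,\cdot)$ for exactly one $G$-invariant $K\in\Ko$.
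\end{theorem}

These three results come from an inequality that requires no symmetry. It is stated for the optimized functional of \cite{LSX},
\[
 \Psi(C)=\min_{\xi\in\R^n}\int_Ce^{-\xi\cdot x}\,dx,\qquad
 \cH(a)=\log\Psi(W[e^a])\qquad(C\in\Ko,\ a\in C(\Sn)).
\]
Let $\xi_C$ be the minimizer. The probability measure $\mu_C$ with density $\rho_C(x)=e^{-\xi_C\cdot x}/\Psi(C)$ on $C$ has mean zero. Let $\Sigma_C$ be its covariance matrix, put $y=\Sigma_C^{-1/2}x$, and let $\Pi$ be the orthogonal projection of $L^2(\mu_C)$ onto the affine functions. With $\nu$ the outer unit normal and $dA$ the area element of $\partial C$, define for $f\in C(\Sn)$
\begin{align*}
 \int_{\Sn}f\,d\omega_C&=\frac1n\int_{\partial C}f(\nu)h_C(\nu)\rho_C\,dA,\\
 D_C(f)&=\int_{\partial C}f(\nu)h_C(\nu)\,\big(y\otimes y-\Pi(y\otimes y)\big)\rho_C\,dA .
\end{align*}
Here $\omega_C$ is a probability measure, equal to $\vbar_C$ for centered $C$. The symmetric matrix $D_C(f)$ is the first variation of the covariance matrix, in the coordinates $y$, when $h_C$ is replaced by $h_Ce^{sf}$. Denote its traceless part by $D_C^\circ(f)$ and the Hilbert--Schmidt norm by $\|\cdot\|$.

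\begin{theorem}\label{thm:main}
Let $n\ge2$, let $s\mapsto a_s$ be a $C^2$ curve in $C(\Sn)$, and put $C_s=W[e^{a_s}]$. Then $\cH(a_s)$ is continuously differentiable with derivative $n\int\dot a_s\,d\omega_{C_s}$, and in the sense of distributions
\begin{equation}\label{eq:main}
 \frac{d^2}{ds^2}\cH(a_s)\le n\int\ddot a_s\,d\omega_{C_s}
 -p_0\Big(n\Var_{\omega_{C_s}}(\dot a_s)-3\|D^\circ_{C_s}(\dot a_s)\|^2\Big).
\end{equation}
\end{theorem}

The central theorem of \cite{LSX}, the concavity of $\cH$, is \eqref{eq:main} with the last term deleted. That term gives a uniform gain whenever the covariance matrix is stationary up to scaling. This is a condition of finite codimension, which leads to a spectral statement.

For a smooth body $K\in\Ko$ of positive curvature, the Hilbert--Brunn--Minkowski operator $L_K$ of \cite{KM} is defined through mixed volumes by
\[
 V(fh_K,gh_K,K,\ldots,K)=\int_{\Sn}f\,(L_Kg+g)\,dV_K .
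\]
The eigenvalues of $-L_K$ on $L^2(V_K)$ are $0=\lambda_0<\lambda_1=\cdots=\lambda_n=1<\lambda_{n+1}\le\cdots$, and the eigenvalue $1$ belongs to the functions $z\cdot u/h_K(u)$, $z\in\R^n$. For centered $K$, the logarithmic inequality gives $\lambda_{n+1}\ge n/(n-1)$.

\begin{theorem}\label{thm:spectrum}
Let $n\ge2$ and let $K$ be a smooth centered body of positive curvature. Then
\begin{equation}\label{eq:spectrum}
 \lambda_{n(n+3)/2}\ge\frac{n+p_0}{n-1}.
\end{equation}
If $K$ is origin-symmetric, then every eigenvalue of $-L_K$ on odd functions, other than $1$, is at least $(n+p_0)/(n-1)$.
\end{theorem}

The logarithmic inequality was conjectured by B\"or\"oczky, Lutwak, Yang and Zhang, who proved it for symmetric bodies in the plane \cite{BLYZ}. Kolesnikov and Milman \cite{KM} recast its $L_p$ versions as eigenvalue bounds and used Poincar\'e constants to treat $p$ close to $1$. The passage from local to global inequalities is due to Chen, Huang, Li and Liu \cite{CHLL} and to Putterman \cite{Putterman}. B\"or\"oczky and Kalantzopoulos \cite{BK} reached $p=0$ for bodies with enough reflection symmetries. The origin-symmetric case was proved in \cite{OpenAI}, and the centered case in \cite{LSX}.

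Much less is known for $p<0$. The cube shows that no negative exponent works for all symmetric bodies \cite{KM}, and the even $L_p$ Minkowski problem loses uniqueness there \cite{LLL,Milman24}. The positive results known to us concern special data. Brendle, Choi and Daskalopoulos \cite{BCD} proved uniqueness for constant data and $p>-n$, and Milman \cite{Milman25} obtained $L_p$ Minkowski inequalities under curvature pinching. Theorems~\ref{thm:bm}--\ref{thm:main} involve no curvature or regularity hypothesis.

The proof applies the logarithmic inequality to the pieces of a random decomposition of the body. For a polytope whose facets move with velocities $b_i$, that inequality reads
\[
 \cE\ge\cF=\sum_i\frac{\gamma_ib_i^2}{d_i}.
\]
Here $-\cE$ is the second variation of the optimized logarithmic volume, $\gamma_i$ is the normalized area of the $i$th facet, and $d_i$ is its distance from the barycenter. Under Eldan's stochastic localization \cite{Eldan}, a facet gains weight when the barycenter moves toward it. This makes the mean of $\cF$ grow at least like $e^t$. The mean of $\cE$ grows at the rate $\|D\|^2$, where $D$ is the variation of the covariance. If $D$ vanishes initially, the Kannan--Lov\'asz--Simonovits inequality shows that $\cE$ increases only at second order in $t$. Comparing the two sides at a fixed positive time improves the inequality at time zero. Following cumulants along this process is also a key step in \cite{BKL}.

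Two recent preprints are used as inputs: the concavity theorem of \cite{LSX}, whose authors present it as awaiting independent verification, and the main theorem of \cite{BKL}. Both are stated in Section~\ref{sec:prelim}. The constant $p_0$ is surely far from optimal, although it cannot be replaced by a number larger than $2$. We do not prove a global inequality for arbitrary pairs with equal covariance matrices, since their $L_p$ combinations need not have that covariance.

Section~\ref{sec:prelim} records the inputs and three consequences. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:global} derives Theorems~\ref{thm:bm}--\ref{thm:problem}, and Section~\ref{sec:spectrum} derives Theorem~\ref{thm:spectrum}.

\section{Preliminaries}\label{sec:prelim}

We use the following elementary facts from \cite[Section 2]{LSX}. The vector $\xi_C$ and the number $\Psi(C)$ depend continuously on $C\in\Ko$. The functional $\Psi$ is increasing and homogeneous of degree $n$, and $\Psi(C)=|C|$ exactly when $C$ is centered. Also
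\begin{equation}\label{eq:reconstruct}
 h_L=ch_K\text{ on }\supp S_K\quad\Longrightarrow\quad L\subset cK .
\end{equation}

The first main input is the concavity of $\cH$ \cite[Section 3.2]{LSX}, in the following form. In every dimension, for all convex bodies $K,L$ with the origin in their interiors,
\begin{equation}\label{eq:lsx}
 \Psi\big(W[h_K^{1-t}h_L^t]\big)\ge\Psi(K)^{1-t}\Psi(L)^t\qquad(0\le t\le1).
\end{equation}

The second is the theorem of Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}. There is an absolute constant $\kappa\ge1$ such that every log-concave probability measure $\mu$ on $\R^n$ with covariance matrix $\Sigma$ satisfies
\begin{equation}\label{eq:kls}
 \Var_\mu(g)\le\kappa\,\|\Sigma\|_{\mathrm{op}}\int|\nabla g|^2\,d\mu
\end{equation}
for all locally Lipschitz $g\in L^2(\mu)$. According to \cite{BaKa}, one may take $\kappa=25$.

For a continuous function $F$ on $\R^n\times\Sn$, the integral $\int_{\partial C}F(x,\nu)\,dA$ is continuous in $C$, by the weak continuity of support measures \cite[Section 4.2]{Schneider}. Since $h_C(\nu)=x\cdot\nu$ on $\partial C$, it follows that $\int f\,d\omega_C$ and $D_C(f)$ are continuous in $(C,f)$.

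\begin{lemma}\label{lem:scaling}
For every $C\in\Ko$ one has $D_C(1)=2I$.
\end{lemma}
\begin{proof}
Let $g=y_jy_k-\Pi(y_jy_k)$. The divergence theorem for the field $g\rho_C\,x$ gives
\[
 D_C(1)_{jk}=\int\big(ng-g\,\xi_C\cdot x+x\cdot\nabla g\big)\,d\mu_C .
\]
The first two terms integrate to zero because $g$ is orthogonal to affine functions. The third is $2y_jy_k$ plus a linear function, and its integral is $2\delta_{jk}$.
\end{proof}

\begin{lemma}\label{lem:third}
Let $y$ be a log-concave random vector with mean zero and covariance $I$, and put $T_k=\E[y_k\,y\otimes y]$. Then
\[
 \Big\|\sum_ke_kT_k\Big\|^2\le4\kappa|e|^2\quad(e\in\R^n),\qquad \sum_kT_k^2\preceq4\kappa I .
\]
\end{lemma}
\begin{proof}
For a symmetric matrix $M$, \eqref{eq:kls} gives
\[
 \tr\Big(M\sum_ke_kT_k\Big)=\Cov(e\cdot y,\ y\cdot My)\le|e|\sqrt{4\kappa}\,\|M\| .
\]
This is the first bound. The second follows because the third moment tensor is symmetric, so that $\sum_k|T_ke|^2=\|\sum_ke_kT_k\|^2$.
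\end{proof}

Fix distinct unit vectors $u_1,\ldots,u_N$ that positively span $\R^n$, and put
\[
 P(h)=\{x:\ u_i\cdot x\le h_i,\ 1\le i\le N\},\qquad h\in\R^N .
\]
The next lemma inserts a Gaussian weight into \eqref{eq:lsx}. The lifting follows Saroglou \cite{Saroglou}.

\begin{lemma}\label{lem:weighted}
For every positive semidefinite matrix $Q$, the function
\[
 a\longmapsto\log\min_{\xi\in\R^n}\int_{P(e^a)}e^{-\xi\cdot x-x\cdot Qx/2}\,dx
\]
is concave on $\R^N$.
\end{lemma}
\begin{proof}
Let $a_t=(1-t)a_0+ta_1$. Take $k$ so large that $x\cdot Qx<2k$ on every $P(e^{a_t})$, $0\le t\le1$, and define
\[
 E=\Big\{(x,z)\in\R^n\times\R^k:\ \|z\|_\infty\le1-\frac{x\cdot Qx}{2k}\Big\},\qquad
 K_t=E\cap\big(P(e^{a_t})\times\R^k\big).
\]
The set $E$ is closed and convex, and each $K_t$ is a convex body with the origin in its interior. The function $h_{K_0}^{1-t}h_{K_1}^t$ is at most $h_E$, and its value at $(u_i,0)$ is at most the $i$th entry of $e^{a_t}$. Its Wulff body therefore lies in $K_t$, and \eqref{eq:lsx} gives $\Psi(K_t)\ge\Psi(K_0)^{1-t}\Psi(K_1)^t$. By symmetry in $z$, the minimizing vector has no $z$-component, so
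\[
 \Psi(K_t)=2^k\min_\xi\int_{P(e^{a_t})}e^{-\xi\cdot x}\Big(1-\frac{x\cdot Qx}{2k}\Big)^kdx .
\]
Divide by $2^k$ and let $k\to\infty$. The ratio of the last factor to $e^{-x\cdot Qx/2}$ tends to $1$ uniformly on the polytopes, so the minima converge.
\end{proof}

Call $h\in(0,\infty)^N$ \emph{generic} if no $n+1$ of the hyperplanes $\{u_i\cdot x=h_i\}$ have a common point. The other vectors lie in finitely many hyperplanes of $\R^N$. Let $g$ be smooth. The function $h\mapsto\int_{P(h)}g$ is continuously differentiable on $(0,\infty)^N$, and its $i$th partial derivative is the integral of $g$ over $P(h)\cap\{u_i\cdot x=h_i\}$. This derivative is locally Lipschitz, because the hyperplane and the half-spaces that cut out the face move at bounded speed. Near a generic point the polytope is simple and its vertices are linear in $h$, so the function is smooth there.

\section{Proof of Theorem 1.4}\label{sec:main}

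The inequality is first proved for polytopes, in Lemma~\ref{lem:gap}, and then extended by approximation.

\subsection{The second variation of a weighted polytope}

Fix a generic $h$ and a vector $b\in\R^N$. Put $P=P(h)$ and $P_i=P\cap\{u_i\cdot x=h_i\}$. For $\theta\in\R^n$ and $Q\succeq0$, let
\[
 \rho(x)=\frac{e^{\theta\cdot x-x\cdot Qx/2}}{\int_Pe^{\theta\cdot z-z\cdot Qz/2}\,dz}\qquad(x\in\R^n),
 \qquad \mu(g)=\int_Pg\rho\,dx .
\]
Let $\bar x$ and $\Sigma$ be the mean and covariance of the log-concave probability measure $\mu$. Put $y=\Sigma^{-1/2}(x-\bar x)$, and let $\Pi$ be the projection onto affine functions in $L^2(\mu)$. Define
\[
 \gamma_i=\int_{P_i}\rho\,dA,\qquad d_i=h_i-u_i\cdot\bar x>0,\qquad
 \beta(g)=\frac d{ds}\Big|_{s=0}\int_{P(h+sb)}g\rho\,dx=\sum_ib_i\int_{P_i}g\rho\,dA .
\]
There is a unique affine function $\ell$ for which the functional
\[
 \zeta(g)=\beta(g)-\mu(\ell g)
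\]
vanishes on all affine functions $g$. Thus $\zeta(g)=\beta(g-\Pi g)$. The three quantities to be compared are
\[
 \cE=\mu(\ell^2)-\frac{d^2}{ds^2}\Big|_{s=0}\int_{P(h+sb)}\rho\,dx,\qquad
 \cF=\sum_i\frac{\gamma_ib_i^2}{d_i},\qquad D=\zeta(y\otimes y).
\]
All of them are smooth functions of $(\theta,Q)$.

For $h'$ near $h$, set
\[
 J(h')=\min_\xi\,\log\int_{P(h')}\rho(x)e^{-\xi\cdot(x-\bar x)}\,dx .
\]
At $h'=h$ the minimizer is $\xi=0$. There the second derivative in $\xi$ is $\Sigma$, and the mixed derivative in $\xi$ and in the direction $b$ is $-\beta(x-\bar x)$. Since $\mu(\ell^2)=\beta(1)^2+|\beta(y)|^2$, the implicit function theorem gives
\begin{equation}\label{eq:J}
 \partial_iJ(h)=\gamma_i,\qquad \nabla^2J(h)[b,b]=-\cE .
\end{equation}

\begin{lemma}\label{lem:log}
For all $\theta$ and $Q\succeq0$ one has $\cE\ge\cF$.
\end{lemma}
\begin{proof}
Move the origin to $\bar x$ and absorb the linear part of $\log\rho$ into $\xi$. By Lemma~\ref{lem:weighted}, $J$ is concave along the curve $h_i(s)=u_i\cdot\bar x+d_ie^{sb_i/d_i}$. By \eqref{eq:J}, its second derivative at $s=0$ is $-\cE+\cF$.
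\end{proof}

The next lemma bounds the whole first variation $\zeta$ in terms of $\cE$. Its proof uses the Bochner argument for Pr\'ekopa's theorem, as in \cite{BBN,CFM,KM}.

\begin{lemma}\label{lem:dual}
For every polynomial $g$,
\begin{equation}\label{eq:dual}
 \zeta(g)^2\le\kappa^2\,\cE\;\mu\big(\|\nabla_y^2g\|^2\big).
\end{equation}
In particular, the tensors $D$ and $Y=\zeta(y\otimes y\otimes y)$ satisfy
\begin{equation}\label{eq:DY}
 \|D\|^2\le4\kappa^2\cE,\qquad \|Y\|^2\le36\kappa^2\cE .
\end{equation}
\end{lemma}
\begin{proof}
The definitions of $\zeta$ and $\cE$ are unaffected by an affine change of variables, so assume $x=y$. The length of the normals plays no role below. Let $\mathsf N$ be the standard normal distribution function and, for $\varepsilon>0$, define
\[
 e^{-V(x,s)}=\rho(x)\prod_i\mathsf N\Big(\frac{h_i+sb_i-u_i\cdot x}{\varepsilon}\Big).
\]
The function $V$ is smooth and jointly convex in $(x,s)$. For a polynomial $g$, the integral $\int ge^{-V(x,s)}dx$ is the Gaussian convolution, at scale $\varepsilon$, of $h'\mapsto\int_{P(h')}g\rho$, evaluated at $h+sb$. The latter function is smooth near $h$ and grows at most exponentially. Hence the integral and its derivatives in $s$ at $0$ converge as $\varepsilon\downarrow0$.

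Write $\E_\varepsilon$ for expectation under the probability density proportional to $e^{-V(x,0)}$. At $s=0$ put $F=\partial_sV$, and let $U$ be $F$ minus its projection onto affine functions for this measure. The convergence just noted gives
\begin{equation}\label{eq:limits}
 -\E_\varepsilon[Ug]\longrightarrow\zeta(g),\qquad
 \cE_\varepsilon:=\E_\varepsilon\partial_s^2V-\E_\varepsilon U^2\longrightarrow\cE,
\end{equation}
and the covariance matrix $\Sigma_\varepsilon$ tends to $I$.

Let $\mathcal L=\Delta-\nabla V\cdot\nabla$. The image of $C_c^\infty$ under $\mathcal L$ is dense among square integrable functions of mean zero \cite{CFM}. Choose $w_j\in C_c^\infty$ with $\mathcal Lw_j\to U$. Integration by parts and Bochner's formula give
\begin{align*}
 2\E_\varepsilon[F\mathcal Lw_j]-\E_\varepsilon(\mathcal Lw_j)^2
 &=-\E_\varepsilon\big[2\nabla F\cdot\nabla w_j+\nabla^2V[\nabla w_j,\nabla w_j]\big]-\E_\varepsilon\|\nabla^2w_j\|^2\\
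 &\le\E_\varepsilon\partial_s^2V-\E_\varepsilon\|\nabla^2w_j\|^2,
\end{align*}
where the last step is the joint convexity of $V$. The left side tends to $\E_\varepsilon U^2$. Therefore
\[
 \limsup_j\E_\varepsilon\|\nabla^2w_j\|^2\le\cE_\varepsilon .
\]
Subtracting a linear function from $g$ changes neither $\E_\varepsilon[Ug]$ nor $\nabla^2g$, so we may assume $\E_\varepsilon\nabla g=0$. Apply \eqref{eq:kls} to each component of $\nabla w_j$ and of $\nabla g$:
\[
 |\E_\varepsilon[Ug]|=\lim_j\big|\E_\varepsilon[(\nabla w_j-\E_\varepsilon\nabla w_j)\cdot\nabla g]\big|
 \le\kappa\|\Sigma_\varepsilon\|_{\mathrm{op}}\,\cE_\varepsilon^{1/2}\big(\E_\varepsilon\|\nabla^2g\|^2\big)^{1/2}.
\]
Now \eqref{eq:limits} gives \eqref{eq:dual}.

For $g=y\cdot Dy$ one has $\zeta(g)=\|D\|^2$ and $\|\nabla_y^2g\|^2=4\|D\|^2$. For $g=Y(y,y,y)$ one has $\zeta(g)=\|Y\|^2$ and $\mu(\|\nabla_y^2g\|^2)=36\|Y\|^2$. These choices give \eqref{eq:DY}.
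\end{proof}

\subsection{Stochastic localization}

Let $B_t$ be a standard Brownian motion in $\R^n$. Starting from any $(\theta_0,Q_0)$ with $Q_0\succeq0$, solve
\[
 d\theta_t=\Sigma_t^{-1}\bar x_t\,dt+\Sigma_t^{-1/2}\,dB_t,\qquad dQ_t=\Sigma_t^{-1}\,dt .
\]
This is the process of \cite{Eldan}. A subscript $t$ means evaluation at $(\theta_t,Q_t)$, and it is often omitted. The polytope and the vector $b$ stay fixed. The coefficients are smooth, so a solution exists up to the time $\tau_R$ at which $(\theta_t,Q_t)$ leaves the ball of radius $R$, for every $R$. It\^o's formula gives
\begin{equation}\label{eq:rho}
 d\rho(x)=\rho(x)\,y(x)\cdot dB\qquad\text{for every }x\in\R^n .
\end{equation}
With $T_k=\mu(y_k\,y\otimes y)$, it follows that
\begin{align}
 d\bar x&=\Sigma^{1/2}\,dB,\qquad
 d\Sigma=\Sigma^{1/2}\Big(\sum_kT_k\,dB_k-I\,dt\Big)\Sigma^{1/2},\notag\\
 d\Sigma^{-1}&=\Sigma^{-1/2}\Big(-\sum_kT_k\,dB_k+\Big(I+\sum_kT_k^2\Big)dt\Big)\Sigma^{-1/2}.\label{eq:inverse}
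\end{align}

\begin{lemma}\label{lem:facets}
The process exists for all times, and $\E\cF_t\ge e^t\cF_0$.
\end{lemma}
\begin{proof}
By \eqref{eq:inverse} and Lemma~\ref{lem:third}, the drift of $\tr\Sigma^{-1}$ is at most $(1+4\kappa)\tr\Sigma^{-1}$. Hence
\begin{equation}\label{eq:moment}
 \E\tr\Sigma^{-1}_{t\wedge\tau_R}\le e^{(1+4\kappa)t}\tr\Sigma_0^{-1}.
\end{equation}
The point $\bar x_t$ stays in $P$. So \eqref{eq:moment} bounds $\E|\theta_{t\wedge\tau_R}|$ and $\E\tr Q_{t\wedge\tau_R}$ independently of $R$, and $\tau_R\to\infty$ almost surely.

Fix $i$ such that $P_i$ is a facet; the other indices have $\gamma_i=0$. By \eqref{eq:rho}, $\gamma_i$ is a local martingale. It is the boundary value of the log-concave density of $u_i\cdot x$ under $\mu$. A log-concave density on the line is at most the reciprocal of its standard deviation \cite[Lemma 5.5]{LV}, so
\[
 \gamma_i^2\le(u_i\cdot\Sigma u_i)^{-1}\le\tr\Sigma^{-1}.
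\]
By \eqref{eq:moment}, the stopped variables are bounded in $L^2$. Thus $\E\gamma_{i,t}=\gamma_{i,0}$.

The distance $d_i$ is a local martingale with differential $-\Sigma^{1/2}u_i\cdot dB$. The drift of the product $\gamma_id_i$ is therefore
\[
 -\int_{P_i}\rho\;y\cdot\Sigma^{1/2}u_i\,dA=-\int_{P_i}\rho\;u_i\cdot(x-\bar x)\,dA=-\gamma_id_i .
\]
So $e^t\gamma_id_i$ is a nonnegative local martingale, and $\E[\gamma_{i,t}d_{i,t}]\le e^{-t}\gamma_{i,0}d_{i,0}$. By the Cauchy--Schwarz inequality,
\[
 \E\frac{\gamma_{i,t}}{d_{i,t}}\ge\frac{(\E\gamma_{i,t})^2}{\E[\gamma_{i,t}d_{i,t}]}\ge e^t\frac{\gamma_{i,0}}{d_{i,0}} .
\]
Multiply by $b_i^2$ and sum over $i$.
\end{proof}

\begin{lemma}\label{lem:drift}
The drift of $\cE$ equals $\|D\|^2$. The drift of $\|D\|^2$ is at most $400\kappa^3\cE$.
\end{lemma}
\begin{proof}
Write $d\ell=\sum_k\ell_k\,dB_k+\ell'\,dt$, with affine functions $\ell_k$ and $\ell'$. For a fixed polynomial $g$, \eqref{eq:rho} gives
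\begin{equation}\label{eq:zeta}
 d\zeta(g)=\sum_k\big(\zeta(gy_k)-\mu(g\ell_k)\big)dB_k-\mu\Big(g\Big(\ell'+\sum_k\ell_ky_k\Big)\Big)dt .
\end{equation}
For affine $g$ the left side is zero, so each coefficient on the right vanishes. The functions $1,y_1,\ldots,y_n$ are an orthonormal basis of the affine functions, and $\zeta(y_k)=0$. Consequently
\[
 \ell_k=(Dy)_k,\qquad \ell'+\sum_k\ell_ky_k=r:=y\cdot Dy-\Pi(y\cdot Dy).
\]

Since $\zeta(\ell)=0$, we have $\mu(\ell^2)=\beta(\ell)$. Its drift is
\[
 \beta\Big(\ell'+\sum_k\ell_ky_k\Big)=\beta(r)=\zeta(y\cdot Dy)=\|D\|^2 .
\]
By \eqref{eq:rho}, the drift of $\int_{P(h+sb)}\rho$ vanishes for every small $s$. This integral is smooth in $(s,\theta,Q)$, so its second derivative in $s$ has zero drift as well. This proves the first assertion.

Put $\widehat D=\zeta(x\otimes x)=\Sigma^{1/2}D\Sigma^{1/2}$, so that $\|D\|^2=\tr(\Sigma^{-1}\widehat D\Sigma^{-1}\widehat D)$. The coefficients in \eqref{eq:zeta} vanish on affine functions. In evaluating them at $x\otimes x$ we may thus replace $x$ by $x-\bar x=\Sigma^{1/2}y$. This gives
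\[
 d\widehat D=\Sigma^{1/2}\Big(\sum_kR_k\,dB_k-M\,dt\Big)\Sigma^{1/2},\qquad
 R_k=\zeta(y_k\,y\otimes y)-\sum_jD_{kj}T_j,\quad M=\mu(r\,y\otimes y).
\]
Combining this with \eqref{eq:inverse}, we find that the drift of $\|D\|^2$ is
\[
 2\tr\Big(\Big(I+\sum_kT_k^2\Big)D^2\Big)-2\tr(DM)
 +\sum_k\Big(\tr(T_kDT_kD)+\|R_k\|^2-4\tr(T_kR_kD)\Big).
\]
Here $\tr(DM)=\mu(r^2)\ge0$. Lemma~\ref{lem:third} gives
\[
 \sum_k\|T_kD\|^2\le4\kappa\|D\|^2,\qquad \sum_k\|R_k\|^2\le2\|Y\|^2+8\kappa\|D\|^2 .
\]
Also $\tr(T_kDT_kD)\le\|T_kD\|^2$ and $4|\tr(T_kR_kD)|\le2\|R_k\|^2+2\|T_kD\|^2$. The drift is therefore at most
\[
 (2+44\kappa)\|D\|^2+6\|Y\|^2 .
\]
By \eqref{eq:DY}, this is at most $(176\kappa^3+224\kappa^2)\cE\le400\kappa^3\cE$.
\end{proof}

We can now improve Lemma~\ref{lem:log}.

\begin{lemma}\label{lem:gap}
For all $\theta$ and $Q\succeq0$,
\[
 \cE\ge(1+p_0)\cF-3p_0\|D\|^2 .
\]
\end{lemma}
\begin{proof}
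Start the process at $(\theta,Q)$. Put $A=400\kappa^3$ and $\phi_R(t)=\E\cE_{t\wedge\tau_R}$. Before time $\tau_R$ all quantities are bounded, so the stopped local martingales are martingales. By Lemma~\ref{lem:drift}, $\phi_R$ is nondecreasing. As $\cE\ge0$, the same lemma gives
\[
 \E\|D_{s\wedge\tau_R}\|^2\le\|D_0\|^2+As\,\phi_R(s).
\]
Hence
\[
 \phi_R(t)\le\cE_0+\int_0^t\E\|D_{s\wedge\tau_R}\|^2\,ds\le\cE_0+t\|D_0\|^2+\frac{At^2}2\phi_R(t).
\]
Take $t=1/A=3p_0$. Lemmas~\ref{lem:log} and~\ref{lem:facets} and Fatou's lemma give
\[
 e^t\cF_0\le\E\cF_t\le\E\cE_t\le\liminf_{R\to\infty}\phi_R(t)\le\frac{\cE_0+t\|D_0\|^2}{1-t/2}.
\]
Finally $(1-t/2)e^t\ge(1-t/2)(1+t)\ge1+t/3$, because $t\le1/3$.
\end{proof}

\subsection{From polytopes to convex bodies}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[
 \cR(C,f)=n\Var_{\omega_C}(f)-3\|D_C^\circ(f)\|^2 .
\]
This is continuous in $(C,f)$. Following \cite{Putterman}, we begin with finitely many directions. Let $\cH_N(a)=\log\Psi(P(e^a))$ for $a\in\R^N$, and regard a vector $f\in\R^N$ as a function on $\{u_1,\ldots,u_N\}$. By the remarks after Lemma~\ref{lem:weighted} and the implicit function theorem, $\cH_N$ has a locally Lipschitz gradient, given by
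\[
 \nabla\cH_N(a)\cdot f=n\int f\,d\omega_{P(e^a)} .
\]

Suppose $h=e^a$ is generic. Take $P=P(h)$, $\theta=-\xi_P$, $Q=0$ and $b_i=f_ih_i$. Then $\bar x=0$, $\cF=n\int f^2\,d\omega_P$ and $D=D_P(f)$. By \eqref{eq:J} and Lemma~\ref{lem:gap},
\[
 \nabla^2\cH_N(a)[f,f]=-\cE+\cF\le-p_0\Big(n\int f^2\,d\omega_P-3\|D_P(f)\|^2\Big).
\]
By homogeneity of $\Psi$, the left side is unchanged when a constant $c$ is subtracted from $f$. For $c=\tr D_P(f)/(2n)$, Lemma~\ref{lem:scaling} gives $D_P(f-c)=D_P^\circ(f)$. Since $\int(f-c)^2d\omega_P\ge\Var_{\omega_P}(f)$, we obtain
\begin{equation}\label{eq:hessian}
 \nabla^2\cH_N(a)[f,f]\le-p_0\,\cR(P(e^a),f).
\end{equation}

Restrict the curve $a_s$ to the directions $u_i$, and put $P_s=P(e^{a_s})$. We claim that, for $s_1<s_2$,
\begin{align}
 \cH_N(a_{s_2})-\cH_N(a_{s_1})&=\int_{s_1}^{s_2}n\int\dot a_s\,d\omega_{P_s}\,ds,\label{eq:first}\\
 \Big[\,n\int\dot a_s\,d\omega_{P_s}\Big]_{s=s_1}^{s=s_2}
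 &\le\int_{s_1}^{s_2}\Big(n\int\ddot a_s\,d\omega_{P_s}-p_0\cR(P_s,\dot a_s)\Big)ds .\label{eq:second}
\end{align}
The first statement is the chain rule. For the second, Fubini's theorem shows that for almost every $\alpha\in\R^N$ the vector $e^{a_s+\alpha}$ is generic for almost every $s$. Along such a translated curve the bracketed function is Lipschitz, and \eqref{eq:hessian} bounds its derivative almost everywhere. This proves \eqref{eq:second} for the translated curve. Letting $\alpha\to0$ proves the claim.

Now let the finite sets of directions increase to a dense subset of $\Sn$. For every $s$ the polytopes $P_s$ decrease to $C_s$, and for $s\in[s_1,s_2]$ they stay between two fixed balls about the origin. The integrands in \eqref{eq:first} and \eqref{eq:second} therefore converge boundedly. Both statements pass to the limit, with $\cH$ and $C_s$ in place of $\cH_N$ and $P_s$. The limiting integrands are continuous in $s$, and the theorem follows.
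\end{proof}

\section{Proofs of Theorems 1.1--1.3}\label{sec:global}

Irreducibility enters through two observations. The only vector fixed by $G$ is zero. A symmetric matrix commuting with $G$ is a multiple of $I$, because its eigenspaces are invariant.

\begin{proof}[Proof of Theorems~\ref{thm:bm} and~\ref{thm:m}]
Define $a_s$ by $e^{pa_s}=(1-s)h_K^p+sh_L^p$, so that
\[
 C_s=C_{p,s}(K,L),\qquad \ddot a_s=-p\,\dot a_s^2 .
\]
The body $C_s$ and the function $\dot a_s$ are $G$-invariant. Hence $C_s$ is centered, $\Psi(C_s)=|C_s|$, and $\omega_{C_s}=\vbar_{C_s}$. The matrix $D_{C_s}(\dot a_s)$ commutes with $G$, so its traceless part vanishes.

Put $\phi(s)=\frac1n\log|C_s|$ and $v(s)=\Var_{\vbar_{C_s}}(\dot a_s)$. Theorem~\ref{thm:main} gives $\phi'=\int\dot a_s\,d\vbar_{C_s}$ and
\[
 \phi''\le|p|\big(\phi'^2+v\big)-p_0v .
\]
Thus $\phi''$ is a signed measure, and $\psi(s)=|C_s|^{p/n}=e^{p\phi(s)}$ satisfies
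\begin{equation}\label{eq:convex}
 \psi''=p\psi\,(\phi''+p\phi'^2)\ge|p|\,(p_0-|p|)\,\psi v\ge0 .
\end{equation}
So $\psi$ is convex on $[0,1]$. Raising $\psi(t)\le(1-t)\psi(0)+t\psi(1)$ to the negative power $n/p$ gives \eqref{eq:bm}.

With $r=h_L/h_K$ we have $\dot a_0=(r^p-1)/p$, and therefore
\begin{equation}\label{eq:slope}
 \psi'(0)=|K|^{p/n}\Big(\int r^p\,d\vbar_K-1\Big)=|K|^{p/n}\Big(\frac{V_p(K,L)}{|K|}-1\Big).
\end{equation}
The inequality $\psi'(0)\le\psi(1)-\psi(0)$ is now \eqref{eq:m}.

If equality holds in \eqref{eq:bm} or \eqref{eq:m}, then $\psi$ is affine, and in particular \eqref{eq:m} is an equality. By \eqref{eq:convex} and the continuity of $v$, we get $v(0)=0$. Hence $r$ equals a constant $c$ on $\supp S_K$, and $L\subset cK$ by \eqref{eq:reconstruct}. Equality in \eqref{eq:m} reads $c^p=(|L|/|K|)^{p/n}$, so $|L|=|cK|$ and $L=cK$. Conversely, dilates give equality in both inequalities by homogeneity.

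Finally, suppose that $G$ leaves invariant a subspace $E$ of dimension $k$, with $0<k<n$. Let $B_E$ and $B_{E^\perp}$ be the unit balls of $E$ and $E^\perp$, and take $K=B_E\times B_{E^\perp}$ and $L=2B_E\times B_{E^\perp}$. For every $p<0$, strict convexity of the exponential gives
\[
 \frac{V_p(K,L)}{|K|}=\frac kn2^p+\frac{n-k}n>2^{pk/n}=\Big(\frac{|L|}{|K|}\Big)^{p/n}.
\]
So \eqref{eq:m} fails. Formula \eqref{eq:slope} is Aleksandrov's variational formula and holds for this pair too. Thus $\psi'(0)>\psi(1)-\psi(0)$, and \eqref{eq:bm} fails for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:problem}]
Suppose that $K$ and $L$ are $G$-invariant and $S_p(K,\cdot)=S_p(L,\cdot)$. Then $V_p(K,L)=|L|$ and $V_p(L,K)=|K|$. Since $1-p/n>0$, applying \eqref{eq:m} in both orders gives $|K|=|L|$. So \eqref{eq:m} is an equality, the bodies are dilates, and $K=L$.

Existence follows from the usual variational argument. Let $\sigma$ be the given measure. The John ellipsoid of an invariant body is a ball about the origin, so the invariant bodies of volume one lie between two fixed balls. By Blaschke's selection theorem, one of them, $K$, maximizes $\int h_K^p\,d\sigma$.

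Let $f\in C(\Sn)$ be invariant and put $K_s=W[h_Ke^{sf}]$. Because $p<0$, we have $h_{K_s}^p\ge h_K^pe^{psf}$. Hence
\[
 s\longmapsto|K_s|^{-p/n}\int h_K^pe^{psf}\,d\sigma
\]
has a maximum at $s=0$. Differentiation gives
\[
 \int fh_K^p\,d\sigma=\Big(\int h_K^p\,d\sigma\Big)\int f\,dV_K .
\]
Both measures are invariant, so averaging over $G$ extends this identity to every continuous $f$. Thus $\sigma$ is a positive multiple of $S_p(K,\cdot)$. Since $S_p(cK,\cdot)=c^{n-p}S_p(K,\cdot)$, a dilate of $K$ is a solution.
\end{proof}

The admissible range of exponents is bounded, even in high dimensions. Let $K$ be the regular hexagon with support numbers $1$, and let $L$ have the same normals and alternating support numbers $1\pm\varepsilon$. Both have the symmetries of an equilateral triangle, and
\[
 \frac{|L|}{|K|}=1-3\varepsilon^2,\qquad
 \frac{V_p(K,L)}{|K|}=1+\frac{p(p-1)}2\varepsilon^2+O(\varepsilon^4).
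\]
For small $\varepsilon$, \eqref{eq:m} forces $p(p+2)\le0$. The Cartesian powers $K^k$ and $L^k$ share an irreducible group and give the same condition in $\R^{2k}$. Hence $p_0$ cannot be replaced by any number larger than $2$.

\section{Proof of Theorem 1.5}\label{sec:spectrum}

Let $f$ be a smooth function on $\Sn$, and put $b=fh_K$. Suppose that
\begin{equation}\label{eq:conditions}
 \int_{\Sn}f\,dV_K=0,\qquad \int_{\partial K}x\,b(\nu)\,dA=0,\qquad D_K^\circ(f)=0 .
\end{equation}
For small $|s|$, the function $h_K+sb$ is the support function of a smooth body $K_s$. By the first condition,
\[
 \log|K_s|=\log|K|+\frac{n(n-1)}2s^2\int f\,(L_Kf+f)\,d\vbar_K+O(s^3).
\]
By the second, the centroid of $K_s$ is $O(s^2)$. The function $\xi\mapsto\log\int_{K_s}e^{-\xi\cdot x}dx$ is uniformly convex near $0$, and its gradient at $0$ is minus the centroid. Therefore
\[
 \log\Psi(K_s)=\log|K_s|+O(s^4).
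\]

Apply Theorem~\ref{thm:main} to $a_s=\log(h_K+sb)$, for which $\dot a_0=f$ and $\ddot a_0=-f^2$. The right side of \eqref{eq:main} is continuous in $s$, and at $s=0$ it equals $-n(1+p_0)\int f^2\,d\vbar_K$. Taking symmetric second differences at $0$ gives
\begin{equation}\label{eq:rayleigh}
 (n-1)\int f\,(-L_Kf-f)\,dV_K\ge(1+p_0)\int f^2\,dV_K .
\end{equation}
The conditions \eqref{eq:conditions} consist of
\[
 1+n+\frac{n(n+1)}2-1=\frac{n(n+3)}2
\]
linear equations. The span of the eigenfunctions for $\lambda_0,\ldots,\lambda_{n(n+3)/2}$ thus contains a nonzero $f$ satisfying them. For this $f$, \eqref{eq:rayleigh} gives \eqref{eq:spectrum}.

Now let $K$ be origin-symmetric, and let $f$ be an odd eigenfunction with eigenvalue $\lambda\ne1$. It is orthogonal to every function $e_z(u)=z\cdot u/h_K(u)$. The divergence theorem gives $\int_{\partial K}x\,(z\cdot\nu)\,dA=|K|z$, so there is a $z$ for which $f-e_z$ satisfies the second condition in \eqref{eq:conditions}. The other two conditions hold for every odd function, because $V_K$ and $y\otimes y-\Pi(y\otimes y)=y\otimes y-I$ are even. Since $-L_Ke_z=e_z$, inequality \eqref{eq:rayleigh} for $f-e_z$ reads
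\[
 (n-1)(\lambda-1)\int f^2\,dV_K\ge(1+p_0)\int(f-e_z)^2\,dV_K\ge(1+p_0)\int f^2\,dV_K .
\]
Hence $\lambda\ge(n+p_0)/(n-1)$, which completes the proof. \qed

\end{document}
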